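\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PIC}{C_{\mathrm{PIC}}}
\newcommand{\PICone}{C_{\mathrm{PIC1}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\title{A short construction of pinching cones for positive isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a shorter proof of the Brendle--Tsiamis classification of compact manifolds with
positive isotropic curvature. As in their work, the task is to construct pinching cones in
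every dimension $n\geq5$. We let the scalar term in the second family of cones vary as an
independent parameter, so that no gluing inequality is needed, and we prove invariance by
completing squares. The only step checked one dimension at a time is a small table for
$5\leq n\leq 11$.
\end{abstract}

\maketitle

\section{Introduction}

This paper simplifies the proof of the classification of compact manifolds with positive
isotropic curvature (PIC) that was recently completed by Brendle and Tsiamis~\cite{BT}.
The condition goes back to Micallef and Moore~\cite{MM}, who deduced from the second
variation of harmonic two-spheres that simply connected compact PIC manifolds are
topological spheres. It also underlies the Differentiable Sphere Theorem~\cite{BS}.

The result to be proved is the following.

\begin{theorem}\label{thm:main}
Suppose that a compact Riemannian manifold $M$ of dimension $n\geq4$ is PIC and has no
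nontrivial incompressible $(n-1)$-dimensional space form. Then, up to diffeomorphism, $M$ is
a connected sum of finitely many pieces, each a quotient of $\mathbb S^n$ or of
$\mathbb S^{n-1}\times\mathbb R$ by standard isometries.
\end{theorem}

The case $n=4$ is due to Hamilton~\cite{Ham} and Chen--Zhu~\cite{CZ}; see also~\cite{CTZ}.
Brendle~\cite{Bre} developed Ricci flow with surgery for PIC manifolds in higher dimensions
and proved the theorem for $n\geq12$. His argument needs this restriction at one place, the
construction of a family of invariant cones that leads from the PIC cone toward the PIC1
cone. Such families were later found by Chen~\cite{Chen} for $9\leq n\leq11$, by
Cho~\cite{Cho} for $n=8$, and by Brendle and Tsiamis~\cite{BT} for all $n\geq5$. By a
different method, Chow and Wang~\cite{CW} classified PIC manifolds of dimensions five and
six up to finite covers.

It is the construction of the cones that we simplify. We pass from the cones to
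Theorem~\ref{thm:main} through the results of~\cite{Bre}, exactly as~\cite{Chen,Cho,BT} do.
No result of~\cite{BT} is used.

\subsection{Strategy of the proof}

We reprove the main technical theorem of~\cite{BT}. The notation is explained in
Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:cones}
For each $n\geq5$ there is a continuous family $\{\hat C(s)\}_{0<s<3}$ of closed, convex,
$O(n)$-invariant cones of weakly PIC algebraic curvature operators. Each contains
$\id\owedge\id$ in its interior and is transversally invariant under Hamilton's ODE, and the
following hold.
\begin{enumerate}[(i)]
\item Given $0<\theta<\frac1{2n(n-1)}$, there is an $s_0$ with this property: if $h\geq0$,
if $R-\theta\,\scal(R)\,\id\owedge\id\in\PIC$, and if
$\Ric(R)_{11}+\Ric(R)_{22}-\theta\,\scal(R)+h\geq0$ for all orthonormal pairs, then
$R+h\,\id\owedge\id\in\hat C(s_0)$.
\item There are numbers $\varepsilon(s)>0$, tending to $0$ as $s\to3$, such that
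$R+\varepsilon(s)\,\scal(R)\,\id\owedge\id\in\PICone$ for all $R\in\hat C(s)$.
\end{enumerate}
\end{theorem}

We keep Brendle's plan of using two families. The first, $C_1(b)$, improves the isotropic
curvature. Its auxiliary nonnegative operator comes from~\cite{Bre}, and we use the
inequality for the gap between Ricci eigenvalues in the form given by Chen~\cite{Chen}. The
second family adds Brendle's perturbed PIC1 inequality. From~\cite{BT} we take two ideas:
to add a multiple of the scalar curvature to that inequality, and to show that equality
cannot occur near $\lambda=1$.

The proof becomes shorter for three reasons.
\begin{enumerate}[(1)]
\item In~\cite{Bre,Chen,Cho,BT}, the two families have to be matched by a gluing inequality.
In~\cite{BT} this takes different combinations of PIC inequalities for $n=5$, $n=6$,
$7\leq n\leq10$ and $n\geq11$. We instead treat the coefficient $\gamma$ of the scalar term
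as a free parameter. For large $\gamma$ the new inequality holds automatically, so the
families agree, and we prove invariance as $\gamma$ decreases.
\item Both families use the B\"ohm--Wilking map with $2a=2b+(n-2)b^2$, and the first one
requires plain two-nonnegativity of the Ricci tensor. The correction to Hamilton's ODE is
then visibly PIC. Moving one of its terms into the auxiliary operator reduces the gap
inequality to three elementary estimates.
\item In the second family, the derivative of the defining inequality is bounded below by a
quadratic function of the Ricci tensor, which we minimize in closed form.
\end{enumerate}

Section~\ref{sec:prelim} collects the algebraic facts we need. Sections~\ref{sec:first}
and~\ref{sec:second} treat the two families, and Section~\ref{sec:join} proves the two
theorems.

\subsection{Numerical constants}

The cones are defined by the same formulas in all dimensions. Some arithmetic remains: the
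table in Lemma~\ref{lem:numbers} records the values of a few explicit expressions for
$5\leq n\leq11$. It can be checked with a pocket calculator.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq5$, and
\[
\nu:=n-2,\qquad m_n:=n^2-7n+14,\qquad \chi_5:=\tfrac54,\qquad \chi_n:=1\quad(n\geq6).
\]
An \emph{algebraic curvature operator} is an element of $S^2(\mathfrak{so}(n))$ that
satisfies the first Bianchi identity. For such an operator $S$ we write $P=\Ric(S)$ and
$\sigma=\scal(S)$. A ring denotes the trace-free part. Given an orthonormal frame, we put
\[
\rho:=P_{11}+P_{22},\qquad T:=\sum_{j\geq3}(S_{1j1j}+S_{2j2j})=\rho-2S_{1212}.
\]
We call $P$ \emph{two-nonnegative} if $\rho\geq0$ in all frames.

For $U\in S^2(\mathfrak{so}(n))$ and $\lambda\in[-1,1]$, let
$Z_\lambda(U):=U(\varphi,\bar\varphi)$, where $\varphi=(e_1+ie_2)\wedge(e_3+i\lambda e_4)$.
For an algebraic curvature operator,
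\[
Z_\lambda(S)=S_{1313}+S_{2323}+\lambda^2(S_{1414}+S_{2424})-2\lambda S_{1234}.
\]
We write $U\in\PIC$ if $Z_1(U)\geq0$ in all frames, and $U\in\PICone$ if $Z_\lambda(U)\geq0$
in all frames and for all $\lambda$. The Bianchi identity is not required in these
conditions. We use the conventions
\begin{gather*}
(A\owedge B)_{ijkl}=A_{ik}B_{jl}-A_{il}B_{jk}-A_{jk}B_{il}+A_{jl}B_{ik},\qquad
(S*A)_{ik}=\sum_{j,l}S_{ijkl}A_{jl},\\
(S^2)_{ijkl}=\sum_{p,q}S_{ijpq}S_{klpq},\qquad
(S^\#)_{ijkl}=2\sum_{p,q}(S_{ipkq}S_{jplq}-S_{iplq}S_{jpkq}),
\end{gather*}
and $Q(S)=S^2+S^\#$. In particular,
\begin{equation}\label{eq:Zwedge}
Z_\lambda(A\owedge\id)=(1+\lambda^2)(A_{11}+A_{22})+2A_{33}+2\lambda^2A_{44},
\end{equation}
and this is nonnegative if $A$ is two-nonnegative.

A closed convex cone $C$ is \emph{transversally invariant} under Hamilton's ODE
$\frac d{dt}R=Q(R)$ if $Q(R)$ lies in the interior of the tangent cone $T_RC$ for every
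$R\in C\setminus\{0\}$. It suffices that $R+\tau Q(R)$ lie in the interior of $C$ for small
$\tau>0$. Our cones are described by compact families of inequalities, so it is enough to
show that every inequality that is an equality at $R$ has strictly positive derivative.

The following facts are standard; compare~\cite[Appendix A]{Bre} and~\cite[\S2]{Cho}.

\begin{lemma}\label{lem:pic}
Let $S\in\PIC$ be an algebraic curvature operator. In every orthonormal frame:
\begin{enumerate}[(i)]
\item $T\geq0$ and $2P_{11}\leq\sigma$; moreover $|S|\leq C(n)\,\sigma$;
\item $m_nT\leq2\sigma+(n-1)(n-4)\rho$;
\item $(n-4)Z_\lambda(S)\geq-(1-\lambda^2)T$;
\item if $P$ is two-nonnegative, then $P\owedge P\in\PIC$ and
$Z_1(S)\leq\chi_n\sum_{i\leq4}P_{ii}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $U\in\PIC$ satisfies, after averaging over the sign of $e_l$,
\begin{equation}\label{eq:avg}
U_{ikik}+U_{ilil}+U_{jkjk}+U_{jljl}\geq0\qquad\text{for distinct } i,j,k,l.
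\end{equation}
Summing shows that $T\geq0$ and that the restriction of $S$ to any subspace of dimension at
least four has nonnegative scalar curvature. Thus $\sigma\geq0$ and $\sigma-2P_{11}\geq0$.
If $\sigma=0$, then $P=0$, so $T\geq0$ makes all sectional curvatures nonpositive, and
$S=0$. By compactness, $|S|\leq C(n)\sigma$.

For (ii), sum $S_{1212}+S_{1j1j}+S_{2k2k}+S_{jkjk}\geq0$ over all ordered pairs of distinct
$j,k\geq3$. This gives $\nu(\nu-1)S_{1212}+(\nu-1)T+(\sigma-\rho-T)\geq0$. Now substitute
$2S_{1212}=\rho-T$.

For (iii), average $Z_1(S)\geq0$ over the frames
$\{e_1,e_2,e_3,\lambda e_4\pm\sqrt{1-\lambda^2}\,e_j\}$ to get
$Z_\lambda(S)+(1-\lambda^2)(S_{1j1j}+S_{2j2j})\geq0$. Sum over $j\geq5$ and
use~\eqref{eq:avg} for the indices $1,2,3,4$.

For (iv), the Hermitian extension of $P$ is nonnegative on the isotropic plane spanned by
$e_1+ie_2$ and $e_3+ie_4$, and $Z_1(P\owedge P)$ is twice its determinant there. Next, let
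$v=\sum_{i\leq4}P_{ii}$. By the Bianchi identity, the values of $Z_1(S)$ on the three frames
obtained by permuting $e_2,e_3,e_4$ cyclically add up to $\sum_{i,j\leq4}S_{ijij}$. Hence
$Z_1(S)\leq v-\sum_{i\leq4<j}S_{ijij}$. For $n\geq6$ the last sum is nonnegative
by~\eqref{eq:avg}. For $n=5$ it equals $P_{55}$, which is at least $-v/4$.
\end{proof}

We quote two second variation inequalities. The first comes from the proof of
\cite[Theorem 1]{Wil}. There it is shown that $U$ is nonnegative on
$[\mathfrak{so}(n,\mathbb C),\varphi]$, and that $S^\#(\varphi,\bar\varphi)\geq0$ for every
$S$ that is nonnegative on this subspace. See also~\cite[\S3]{Bre}.

\begin{lemma}[Wilking]\label{lem:wilking}
Let $S=U+N$ in $S^2(\mathfrak{so}(n))$, with $U\in\PIC$ and $N\geq0$. In any frame with
$Z_1(U)=0$, we have $Z_1(S^\#)\geq0$.
\end{lemma}

\begin{lemma}[{Brendle~\cite[Proposition A.8]{Bre}}]\label{lem:brendle}
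Let $S$ be an algebraic curvature operator and $H$ a symmetric bilinear form such that
$Z_\lambda(S)+(1-\lambda^2)(H_{11}+H_{22})\geq0$ for all frames and all $\lambda\in[0,1]$.
If equality holds for some frame and some $\lambda\in[0,1)$, then for that frame and that
$\lambda$,
\[
Z_\lambda\bigl(Q(S)+H\owedge H\bigr)+2(1-\lambda^2)\bigl((S*H)_{11}+(S*H)_{22}\bigr)
\geq(1+\lambda^2)(H_{11}+H_{22})^2.
\]
\end{lemma}

Finally, we recall the map of B\"ohm and Wilking~\cite{BW},
\[
\ell_{a,b}(S)=S+b\,P\owedge\id+\tfrac1n(a-b)\,\sigma\,\id\owedge\id .
\]
It fixes the Weyl tensor, multiplies $\mathring P$ by $1+\nu b$, and multiplies $\sigma$ by
$1+2(n-1)a$. We will always take
\[
u:=\nu b\in(0,\tfrac15],\qquad a:=b+\tfrac\nu2b^2,\qquad
\Delta:=1+2(n-1)a=(1+u)^2+2a,
\]
and write $\ell_b$ for $\ell_{a,b}$. A dot denotes the derivative when $R=\ell_b(S)$ moves
with velocity $\frac12Q(R)$. The formula of~\cite{BW}, as recorded in~\cite[\S2]{Bre}, and
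its traces give
\begin{align}
\dot S&=\tfrac12Q(S)+a\,P\owedge P+b^2\,\mathring P^2\owedge\id
+\kappa\,|\mathring P|^2\,\id\owedge\id,\label{eq:S}\\
\dot P&=S*P-2bP^2+\mu\sigma P
+\Bigl(\kappa'|\mathring P|^2+\frac{\nu b^2}{n^2}\sigma^2\Bigr)\id,\label{eq:P}\\
\dot\sigma&=\alpha|\mathring P|^2+\frac\Delta n\sigma^2,\label{eq:sigma}
\end{align}
where
\[
\kappa=\frac{2-4b-n\nu b^2}{2n\Delta}\,b^2,\quad
\kappa'=\frac{3n-2+2(n-1)u}{n\Delta}\,b^2,\quad
\mu=2b+\frac{u^2}n,\quad \alpha=1-\frac{2a}\Delta .
\]
Since $2a=(2u+u^2)/\nu<0.15$, we have $1<\Delta<\frac85$, and therefore
\begin{equation}\label{eq:bounds}
\kappa>0,\qquad\kappa'\geq\tfrac85b^2,\qquad\tfrac34\leq1-2a\leq\alpha\leq1 .
\end{equation}

\section{A one-parameter family of invariant cones $C_1(b)$}\label{sec:first}

\begin{definition}\label{def:first}
Let $b_1:=\frac1{5\nu}$. For $0<b\leq b_1$, put $c:=\frac14\sqrt{b/b_1}$. Let $\cE(b)$ be
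the set of algebraic curvature operators $S$ such that $P$ is two-nonnegative and $S=U+N$
for some $U,N\in S^2(\mathfrak{so}(n))$ with $U\in\PIC$, $N\geq0$, and
\begin{equation}\label{eq:gap}
\sigma\,\cN\geq c\,(P_{11}-P_{22})^2,\qquad\text{where}\quad
\cN:=\sum_{j\geq3}(N_{1j1j}+N_{2j2j}),
\end{equation}
in every orthonormal frame. We set $C_1(b):=\ell_b(\cE(b))$.
\end{definition}

This is a convex $O(n)$-invariant cone, and it is contained in $\PIC$ by~\eqref{eq:Zwedge}.
It is closed because $\scal(N)\leq\sigma$ bounds $N$. In the rest of this section we fix
$S=U+N$ as in the definition, normalized so that $\sigma=1$.

\begin{lemma}\label{lem:rho}
If $\rho=0$ for some orthonormal pair, then $\dot\rho>0$ for that pair.
\end{lemma}

\begin{proof}
The pair minimizes $\rho$. After a rotation in its span, it extends to an eigenbasis of $P$
with eigenvalues $-x,x,x_3,\dots,x_n$, where $x_j\geq x\geq0$ and $\sum_{j\geq3}x_j=1$.
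By~\eqref{eq:P},
\[
\dot\rho=\sum_{j\geq3}(S_{1j1j}+S_{2j2j})x_j-4bx^2+2\kappa'|\mathring P|^2
+\frac{2\nu b^2}{n^2}.
\]
Any two of the numbers $U_{1j1j}+U_{2j2j}$ have nonnegative sum by~\eqref{eq:avg}, and
$x_j\leq\frac12$ by Lemma~\ref{lem:pic}(i). Hence $U$ contributes a nonnegative amount to
the first term. By~\eqref{eq:gap}, $N$ contributes at least $x\cN\geq4cx^3$. Since
$c^2=\frac5{16}\nu b$,
\[
4cx^3-4bx^2\geq-\frac{16b^3}{27c^2}=-\frac{256}{135}\cdot\frac{b^2}\nu .
\]
Also $|\mathring P|^2\geq\frac1\nu-\frac1n=\frac2{n\nu}$. By~\eqref{eq:bounds}, the last two
terms add up to at least
\[
\frac{2b^2}\nu\Bigl(\frac{16}{5n}+\frac{\nu^2}{n^2}\Bigr)
=\frac{2b^2}\nu\Bigl(\frac{24}{25}+\Bigl(\frac2n-\frac15\Bigr)^2\Bigr).
\]
As $\frac{48}{25}>\frac{256}{135}$, we obtain $\dot\rho>0$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $N$ move with velocity $\frac12S^2+b^2\mathring P^2\owedge\id$. In any frame where
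\eqref{eq:gap} is an equality, the derivative of $\Phi:=\sigma\cN-c(P_{11}-P_{22})^2$ is
nonnegative.
\end{lemma}

\begin{proof}
Put $\delta:=P_{11}-P_{22}$, so that $\cN=c\delta^2$ and
$\dot\Phi=\dot\cN+c\delta^2\dot\sigma-2c\delta\dot\delta$. The velocity of $N$ is a
nonnegative operator, so we may assume $\delta\neq0$. For $j,k\geq3$, let
$X_{jk}:=S_{1j1k}-S_{2j2k}$ and $Y_{jk}:=P_{jk}$. These $\nu\times\nu$ matrices have traces
$\delta$ and $1-\rho$. Define $\xi,\eta\geq0$ by
\[
\xi^2:=\sum_{j\geq3}(S_{121j}^2+S_{212j}^2),\qquad
\eta^2:=\sum_{j\geq3}(P_{1j}^2+P_{2j}^2).
\]

We have $\frac12(S^2)_{1j1j}\geq S_{121j}^2+\sum_{k\geq3}S_{1j1k}^2$, and likewise with $1$
and $2$ interchanged. Moreover, $(\mathring P^2)_{11}+(\mathring P^2)_{22}$ and
$\sum_{j\geq3}(\mathring P^2)_{jj}$ are both at least $\eta^2$. This gives the first
inequality below, and the second follows from~\eqref{eq:sigma}:
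\begin{align*}
\dot\cN&\geq\tfrac12|\mathring X|^2+\frac{\delta^2+T^2}{2\nu}+\xi^2+nb^2\eta^2,\\
\dot\sigma&\geq\alpha\Bigl(|\mathring Y|^2+\frac{(1-\rho)^2}\nu+2\eta^2
+\frac{\delta^2}2\Bigr)+\frac{\Delta-\alpha}n .
\end{align*}
By~\eqref{eq:P},
\[
\dot\delta=\langle X,Y\rangle+(\mu-S_{1212}-2b\rho)\delta
+2\sum_{j\geq3}(S_{121j}P_{2j}-S_{212j}P_{1j})-2b\sum_{j\geq3}(P_{1j}^2-P_{2j}^2).
\]
Since $\rho\geq0$ and $2S_{1212}=\rho-T$, we conclude that
$\dot\Phi\geq\mathrm I+\mathrm{II}+\mathrm{III}$, where
\begin{align*}
\mathrm I&=\tfrac12|\mathring X|^2-2c|\delta||\mathring X||\mathring Y|
+c\alpha\delta^2|\mathring Y|^2,\\
\mathrm{II}&=\xi^2-4c|\delta|\xi\eta+(2c\alpha\delta^2-4cb|\delta|+nb^2)\eta^2,\\
\mathrm{III}&=\frac{\delta^2+T^2}{2\nu}+c\delta^2\Bigl(\frac{\alpha(1-\rho)^2-2(1-\rho)}\nu
+\frac{\alpha\delta^2}2+\frac{\Delta-\alpha}n-2\mu+\rho-T\Bigr).
\end{align*}
Because $\alpha\geq\frac34\geq3c$, we have $\mathrm I\geq0$ and
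$\mathrm{II}\geq(\xi-2c|\delta|\eta)^2+2(c|\delta|-b)^2\eta^2\geq0$.

For the third term we use $c\leq\frac14$, the inequality
$\alpha(1-\rho)^2+2\rho\geq\alpha$, and
$2T^2\delta^{-2}+\frac12\nu\alpha\delta^2\geq2\sqrt{\nu\alpha}\,T\geq3T$. They give
\[
\frac{\nu\,\mathrm{III}}{c\delta^2}\geq
\Bigl[\frac{2\alpha+\nu\Delta}n-2\nu\mu\Bigr]+\bigl[\nu\rho-(n-5)T\bigr].
\]
As $\alpha\geq1-2a$ and $\Delta=(1+u)^2+2a$, the first bracket is at least
\[
1-4u+\tfrac\nu n(2u-u^2)\geq1-3u\geq\tfrac25 .
\]
By Lemma~\ref{lem:pic}(ii) and $(n-1)(n-4)(n-5)\leq\nu m_n$, the second bracket is at least
$-2(n-5)/m_n$. This exceeds $-\frac13$ because $n^2-13n+44>0$. Hence $\mathrm{III}>0$.
\end{proof}

\begin{proposition}\label{prop:first}
For $0<b\leq b_1$, the cone $C_1(b)$ is transversally invariant.
\end{proposition}

\begin{proof}
The operator $a\,P\owedge P+\kappa|\mathring P|^2\,\id\owedge\id$ is strictly PIC. This
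follows from Lemma~\ref{lem:pic}(iv) if $\mathring P\neq0$, and it is clear if
$\mathring P=0$. Choose $\varepsilon>0$ such that it remains strictly PIC after subtracting
$\varepsilon\,\id\owedge\id$, and split~\eqref{eq:S} as $\dot S=\dot U+\dot N$, with
\begin{align*}
\dot N&=\tfrac12S^2+b^2\mathring P^2\owedge\id+\varepsilon\,\id\owedge\id,\\
\dot U&=\tfrac12S^\#+a\,P\owedge P+(\kappa|\mathring P|^2-\varepsilon)\,\id\owedge\id .
\end{align*}
Then $\dot N>0$. By Lemma~\ref{lem:wilking}, $Z_1(\dot U)>0$ wherever $Z_1(U)=0$. By
Lemma~\ref{lem:rho}, $\dot\rho>0$ wherever $\rho=0$. By Lemma~\ref{lem:gap} and the term
$\varepsilon\,\id\owedge\id$ in $\dot N$, we have $\dot\Phi>0$ wherever $\Phi=0$. So for
small $\tau>0$, the decomposition $(U+\tau\dot U)+(N+\tau\dot N)$ satisfies all conditions
of Definition~\ref{def:first} strictly, and $S+\tau\dot S$ lies in the interior of $\cE(b)$.
\end{proof}

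\section{A two-parameter family of cones $C_2(b,\gamma)$ that pinch toward PIC1}
\label{sec:second}

\begin{definition}\label{def:second}
Let $b_2:=\bigl(\nu\max\{n,12\}\bigr)^{-1}$. For $0<b\leq b_2$ and $\gamma>0$, put
$\beta:=\sqrt{2a}$ and
\[
H:=\beta P+\gamma\sigma\,\id,\qquad
\tilde Z_\lambda(S):=Z_\lambda(S)+(1-\lambda^2)(H_{11}+H_{22}).
\]
Let $C_2(b,\gamma)$ be the set of $R\in C_1(b_1)$ such that $S=\ell_b^{-1}(R)$ satisfies
$\tilde Z_\lambda(S)\geq0$ for all frames and all $\lambda\in[-1,1]$. We call $(b,\gamma)$
\emph{admissible} if either $\gamma=2b\beta$, or $b=b_2$ and $\gamma\geq2b\beta$.
\end{definition}

In this section $u\leq\frac1{12}$, so $\beta^2\leq\frac{25}{432}$. Since
$\Delta=1+(n-1)\beta^2$, this gives $\alpha\geq0.95$. We also set
\[
k_0:=\frac{65}{36(n-4)m_n},\qquad k_1:=\frac{(n-2)(n-3)}2\,k_0 .
\]
From $m_n\geq(n-3)(n-4)$ we get
\begin{equation}\label{eq:k}
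k_0\leq\frac2{(n-3)(n-4)^2},\qquad k_0\leq k_1\leq\frac{65}{72}\cdot\frac{n-2}{(n-4)^2}<3 .
\end{equation}

The next lemma contains everything we need from the first family. Its last part is a
version of the idea of~\cite[\S4]{BT}.

\begin{lemma}\label{lem:compare}
Let $0<b\leq b_2$ and $R\in C_1(b_1)$, and suppose that $S=\ell_b^{-1}(R)$ has $\sigma=1$.
In every frame:
\begin{enumerate}[(i)]
\item $0\leq\rho\leq1$ and $Z_1(S)>0$;
\item $-Z_\lambda(S)\leq(1-\lambda^2)\bigl((1-\rho)k_0+\rho k_1\bigr)$;
\item if $R\in C_2(b,\gamma)$ and $\tilde Z_\lambda(S)=0$ with $\lambda\geq0$, then
$\lambda<1$, and $y:=\beta\frac{1+\lambda^2}{1-\lambda^2}$ satisfies
\begin{equation}\label{eq:y}
y\geq\beta,\qquad y^2\leq\beta^2+2.42\,\chi_nu,\qquad
\beta\rho+2\gamma\leq(1-\rho)k_0+\rho k_1 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S^*:=\ell_{b_1}^{-1}(R)\in\cE(b_1)$, and mark the quantities attached to $S^*$ and to
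$b_1$ with a star. Then $S=\ell_{q,p}(S^*)$, where $p=(b_1-b)/(1+u)$ and $q=(a^*-a)/\Delta$.
We have
\[
\frac qp=\frac{(1+u)^2+\frac12(1+u)(\frac15-u)}{(1+u)^2+2a}>1,
\]
because $\frac12(\frac15-u)\geq\frac7{120}>\frac1{18}\geq2b$ and $2a\leq2b(1+u)$. Thus
\begin{equation}\label{eq:SS}
S=S^*+p\,P^*\owedge\id+e\,\id\owedge\id,\qquad P=(1+\nu p)P^*+e'\,\id,
\end{equation}
with $e,e'>0$. In particular $P$ is two-nonnegative, so $0\leq\rho\leq1$.
By~\eqref{eq:Zwedge}, $Z_\lambda(S)>Z_\lambda(S^*)$, which proves (i). Since
$1+\nu p=\frac{6/5}{1+u}\geq\frac{72}{65}$, we have $\rho^*\leq\frac{65}{72}\rho$ and
$\sigma^*\leq\frac{65}{72}$. So (ii) follows from Lemma~\ref{lem:pic}(ii) and (iii), applied
to $S^*$.

In (iii), we have $\lambda<1$ by (i). The first inequality in~\eqref{eq:y} is clear, and the
last follows from (ii). The quadratic polynomial $\tau\mapsto\tilde Z_\tau(S)$ is
nonnegative on $[-1,1]$ and vanishes at the interior point $\lambda$, so it is a positive
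multiple of $(\tau-\lambda)^2$. Hence
\[
\zeta:=\Bigl(\frac{1+\lambda}{1-\lambda}\Bigr)^2=\frac{Z_{-1}(S)}{Z_1(S)} .
\]
Let $v=\sum_{i\leq4}P^*_{ii}\geq0$. By~\eqref{eq:SS} and Lemma~\ref{lem:pic}(iv), we have
$Z_1(S)>2pv$ and
\[
Z_{-1}(S)-Z_1(S)=Z_{-1}(S^*)-Z_1(S^*)\leq\chi_nv .
\]
Therefore $1\leq\zeta\leq1+\chi_n/(2p)$, and
\[
y^2=\frac{\beta^2}4(\zeta+2+\zeta^{-1})\leq\beta^2+\chi_n\frac{\beta^2}{8p}.
\]
Finally, $\dfrac{\beta^2}{8p}=\dfrac{(2+u)(1+u)}{8(\frac15-u)}\,u\leq2.42\,u$ for
$u\leq\frac1{12}$.
\end{proof}

\begin{lemma}\label{lem:numbers}
Let $(b,\gamma)$ be admissible, and let $\rho\in[0,1]$ and $y$ satisfy~\eqref{eq:y}. Then
there is a number $w>0$ such that
\begin{gather}
2\gamma w\leq\beta^2\rho+2b\beta(2-\rho),\label{eq:A}\\
(1-y-w)^2+2y^2<\frac{7.6\bigl((n-1)\beta^2+w\bigr)+2(1-w)^2}n .\label{eq:B}
\end{gather}
\end{lemma}

\begin{proof}
The choice $w=1$ always satisfies~\eqref{eq:B}. Indeed, $n\chi_nu\leq1$, so
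\[
3ny^2\leq3n\beta^2+7.26<7.6\bigl((n-1)\beta^2+1\bigr).
\]
If $\gamma=2b\beta$, then $w=1$ also satisfies~\eqref{eq:A}, since $\beta\geq2b$.

It remains to treat $b=b_2$. By~\eqref{eq:y}, $2\gamma\leq(1-\rho)k_0+\rho(k_1-\beta)$.
This bound and the right side of~\eqref{eq:A} are affine in $\rho$, so~\eqref{eq:A} holds
provided that
\begin{equation}\label{eq:A01}
wk_0\leq4b\beta\qquad\text{and}\qquad w(k_1-\beta)\leq\beta^2+2b\beta .
\end{equation}

If $n\geq12$, then $\beta^2\geq2b\geq2/(n-1)^2$, and~\eqref{eq:k} gives
\[
k_0\leq\frac{4\sqrt2}{(n-1)^3}\leq4b\beta,\qquad
k_1\leq\frac{65}{72}\cdot\frac{25}{16}\cdot\frac1{n-2}\leq\frac{\sqrt2}{n-2}
\leq\beta+\beta^2 .
\]
So we can again take $w=1$.

If $5\leq n\leq11$, then $u=\frac1{12}$, $b=\frac1{12\nu}$ and $\beta=\frac5{12\sqrt\nu}$.
We choose $w$ from the table below. There $w_{\max}$ is the largest $w$ allowed
by~\eqref{eq:A01}, rounded down, and $y_{\max}$ is an upper bound for $y$ given
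by~\eqref{eq:y}. The left side of~\eqref{eq:B} is convex in $y$, so we list the larger of
its values at $y=\beta$ and $y=y_{\max}$, rounded up. The right side is rounded down.
\[
\begin{array}{c|ccccccc}
n&5&6&7&8&9&10&11\\\hline
w_{\max}&0.059&0.111&0.168&0.244&0.359&0.560&1.030\\
w&0.055&0.11&0.165&0.24&0.35&0.5&0.5\\
y_{\max}&0.56&0.5&0.49&0.49&0.49&0.49&0.49\\
\text{left side of \eqref{eq:B}}&0.776&0.653&0.600&0.554&0.506&0.481&0.481\\
\text{right side of \eqref{eq:B}}&0.792&0.678&0.604&0.564&0.556&0.578&0.524
\end{array}
\]
In every column, both~\eqref{eq:A01} and~\eqref{eq:B} hold.
\end{proof}

\begin{proposition}\label{prop:second}
If $(b,\gamma)$ is admissible, then $C_2(b,\gamma)$ is transversally invariant.
\end{proposition}

\begin{proof}
Let $R=\ell_b(S)\in C_2(b,\gamma)$, with $\sigma=1$, and suppose that
$\tilde Z_\lambda(S)=0$ in some frame. By Proposition~\ref{prop:first}, it suffices to show
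that the derivative of $\tilde Z_\lambda(S)$ is positive. Replacing $e_4$ by $-e_4$ if
necessary, we may assume $\lambda\geq0$. Then $\lambda<1$ by Lemma~\ref{lem:compare}. Let
$y$ be as in that lemma, let $w$ be given by Lemma~\ref{lem:numbers}, and put
\[
r:=\frac{P_{33}+\lambda^2P_{44}}{1+\lambda^2},\qquad
F:=\frac{Z_\lambda(\dot S)}{1-\lambda^2}+\dot H_{11}+\dot H_{22}.
\]
We must show that $F>0$.

The last two terms of~\eqref{eq:S} are nonnegative operators. Since $\beta^2=2a$, we have
\[
a\,P\owedge P-\tfrac12H\owedge H=-\beta\gamma\,P\owedge\id-\tfrac12\gamma^2\,\id\owedge\id .
\]
Hence Lemma~\ref{lem:brendle} and~\eqref{eq:Zwedge} give
\begin{align*}
\frac{Z_\lambda(\dot S)}{1-\lambda^2}+(S*H)_{11}+(S*H)_{22}
&\geq\frac y\beta\Bigl(\tfrac12(\beta\rho+2\gamma)^2-\beta\gamma(\rho+2r)-2\gamma^2\Bigr)\\
&=\tfrac12\beta y\rho^2+\gamma y(\rho-2r).
\end{align*}
Now $S*H=\beta\,S*P+\gamma P$. Using~\eqref{eq:P}, \eqref{eq:sigma}, $\mu\geq2b$ and
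$y\geq\beta$, we obtain
\[
F\geq\tfrac12\beta^2\rho^2+2b\beta\bigl(\rho-(P^2)_{11}-(P^2)_{22}\bigr)
+\gamma\Bigl(2\alpha|\mathring P|^2+\frac{2\Delta}n-(1-y)\rho-2yr\Bigr).
\]

Let $E$ be obtained from $P$ by replacing the first two rows and columns with those of
$\frac\rho2\id$. Then $\tr E=1$, and
\[
|\mathring P|^2=|\mathring E|^2+|P-E|^2,\qquad
(P^2)_{11}+(P^2)_{22}\leq\tfrac12\rho^2+|P-E|^2 .
\]
Since $\gamma\alpha\geq b\beta$, the terms involving $|P-E|^2$ can be discarded. Adding and
subtracting $\gamma w\rho$, we arrive at
\begin{equation}\label{eq:F}
F\geq\frac\rho2\Bigl[\beta^2\rho+2b\beta(2-\rho)-2\gamma w\Bigr]
+\gamma\Bigl[2\alpha|\mathring E|^2+\frac{2\Delta}n-\langle L,E\rangle\Bigr],
\end{equation}
where
\[
L:=\operatorname{diag}\Bigl(1-y-w,\ 1-y-w,\ \frac{2y}{1+\lambda^2},\
\frac{2y\lambda^2}{1+\lambda^2},\ 0,\dots,0\Bigr).
\]
The first bracket in~\eqref{eq:F} is nonnegative by~\eqref{eq:A}. Completing the square in
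$\mathring E$, we see that the second is at least
\[
\frac{2\Delta-\tr L}n-\frac{|\mathring L|^2}{8\alpha}.
\]
Here $\tr L=2(1-w)$, $|L|^2\leq2(1-y-w)^2+4y^2$ and $\Delta=1+(n-1)\beta^2$. So $4\alpha$
times this quantity is at least
\[
\frac{8\alpha\bigl((n-1)\beta^2+w\bigr)+2(1-w)^2}n-(1-y-w)^2-2y^2 .
\]
This is positive by~\eqref{eq:B}, since $8\alpha\geq7.6$. Thus $F>0$.
\end{proof}

\section{Connecting the two families}\label{sec:join}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
By Lemma~\ref{lem:compare}(ii) and~\eqref{eq:k}, the inequality $\tilde Z_\lambda\geq0$
holds on all of $C_1(b_1)$ when $\gamma=2$. That is, $C_2(b_2,2)=C_1(b_1)$. We define
$\hat C(s)$ by following three paths in turn, each parametrized by an interval of length
one:
\begin{enumerate}[(a)]
\item $C_1(b)$, with $b$ increasing from $0$ to $b_1$;
\item $C_2(b_2,\gamma)$, with $\gamma$ decreasing from $2$ to $2b_2\,\beta(b_2)$;
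\item $C_2(b,2b\beta)$, with $b$ decreasing from $b_2$ to $0$.
\end{enumerate}
These cones are closed, convex and $O(n)$-invariant. They are transversally invariant by
Propositions~\ref{prop:first} and~\ref{prop:second}.

Adding a positive multiple of $\id\owedge\id$ to any element makes all the defining
inequalities strict, if we share the added term equally between $U$ and $N$. In particular,
$\id\owedge\id$ is an interior point. The inequalities depend continuously on the
parameters, and on $\{\scal=1\}$ the operators $R$ and $N$ range over a compact set.
It follows that the family is continuous.

Let $R$ be as in (i), and put $R':=R+h\,\id\owedge\id$. Since $2n(n-1)\theta<1$, we have
\[
R'-\theta\,\scal(R')\,\id\owedge\id\in\PIC,\qquad
\Ric(R')_{11}+\Ric(R')_{22}\geq\theta\,\scal(R')\geq0 .
\]
The operators with these properties and with scalar curvature $1$ form a compact set. As
$b\to0$, the map $\ell_b$ tends to the identity and $c\to0$. So this set lies in $C_1(b)$
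for small $b$, with $N=\frac\theta2\,\id\owedge\id$. This proves (i).

Along path (c), the parameters $b$, $\beta$ and $\gamma$ tend to $0$, while
$|R|\leq C(n)\,\scal(R)$. Hence $\tilde Z_\lambda\geq0$ implies
$Z_\lambda(R)\geq-o(1)\,\scal(R)$ uniformly. This proves (ii).
\end{proof}

The remaining step is Brendle's.

\begin{theorem}[Brendle~\cite{Bre}]\label{thm:reduction}
Let $n\geq5$, and assume that a family of cones as in Theorem~\ref{thm:cones} exists in
dimension $n$. Then the conclusion of Theorem~\ref{thm:main} holds in dimension $n$.
\end{theorem}

This is what the proof of~\cite[Theorem 1.4]{Bre} establishes. Theorem 2.1 of that paper,
which is stated for $n\geq5$, provides invariant sets on which the hypotheses of
Theorem~\ref{thm:cones}(i) hold. Section 5 there combines these sets with the cones to
obtain the pinching estimate toward PIC2, and the later sections carry out the surgery. The
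hypothesis $n\geq12$ serves only to construct the cones. This was pointed out by
Chen~\cite[\S1.5]{Chen}, and the reduction is used in the same form in~\cite{Cho,BT}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq5$, combine Theorems~\ref{thm:cones} and~\ref{thm:reduction}. For $n=4$, the
statement is proved in~\cite{Ham,CZ}.
\end{proof}

\begin{thebibliography}{CTZ12}

\bibitem[BW08]{BW} C.~B\"ohm and B.~Wilking,
\emph{Manifolds with positive curvature operators are space forms},
Ann. of Math. (2) \textbf{167} (2008), 1079--1097.

\bibitem[Bre19]{Bre} S.~Brendle,
\emph{Ricci flow with surgery on manifolds with positive isotropic curvature},
Ann. of Math. (2) \textbf{190} (2019), 465--559.

\bibitem[BS09]{BS} S.~Brendle and R.~Schoen,
\emph{Manifolds with $1/4$-pinched curvature are space forms},
J. Amer. Math. Soc. \textbf{22} (2009), 287--307.

\bibitem[BT26]{BT} S.~Brendle and R.~Tsiamis,
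\emph{Ricci flow on manifolds with positive isotropic curvature in all dimensions},
arXiv:2610.02325 (2026).

\bibitem[CTZ12]{CTZ} B.-L.~Chen, S.-H.~Tang and X.-P.~Zhu,
\emph{Complete classification of compact four-manifolds with positive isotropic curvature},
J. Differential Geom. \textbf{91} (2012), 41--80.

\bibitem[CZ06]{CZ} B.-L.~Chen and X.-P.~Zhu,
\emph{Ricci flow with surgery on four-manifolds with positive isotropic curvature},
J. Differential Geom. \textbf{74} (2006), 177--264.

\bibitem[Che24]{Chen} Z.~Chen,
\emph{Manifolds with positive isotropic curvature of dimension at least nine},
arXiv:2410.21078 (2024).

\bibitem[Cho26]{Cho} J.~H.~Cho,
\emph{Pinching cones for positive isotropic curvature in dimensions seven and eight},
arXiv:2608.26598 (2026).

\bibitem[CW26]{CW} T.-K.~A.~Chow and Y.~Wang,
\emph{Minimal two-spheres and manifolds with positive isotropic curvature},
arXiv:2609.06910 (2026).

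\bibitem[Ham97]{Ham} R.~Hamilton,
\emph{Four-manifolds with positive isotropic curvature},
Comm. Anal. Geom. \textbf{5} (1997), 1--92.

\bibitem[MM88]{MM} M.~Micallef and J.~D.~Moore,
\emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally
isotropic two-planes}, Ann. of Math. (2) \textbf{127} (1988), 199--227.

\bibitem[Wil13]{Wil} B.~Wilking,
\emph{A Lie algebraic approach to Ricci flow invariant curvature conditions and Harnack
inequalities}, J. Reine Angew. Math. \textbf{679} (2013), 223--247.

\end{thebibliography}

\end{document}
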